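\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Alt}{Alt}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\title[The strong Centre Conjecture in large rank]
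{The strong Centre Conjecture in large rank:\\ cube complexes as limits of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex subsets of buildings of type $A$ as the rank tends to infinity.
We prove that every finite CAT(0) cube complex is a Gromov--Hausdorff limit of compact convex
subsets of the rescaled Bruhat--Tits buildings of $\SL_n$ over any given non-archimedean local field.
We also prove that every finite all-right flag complex embeds almost isometrically, and
equivariantly, in the spherical building of $\SL_n$ over any given field.
It follows that the strong Centre Conjecture, in its form for contractible subsets,
is false in the limit $n\to\infty$. The conjecture for an individual building is not settled here.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

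This paper is concerned with the shape of convex subsets of buildings, and with the
bearing of this question on the Centre Conjecture of J.\ Tits.
In its strong form, the conjecture predicts that a closed convex contractible subset
of a spherical building contains a point fixed by its stabilizer; see Conjecture \ref{conj:tcc}.

For convex subcomplexes of thick buildings the conjecture was proved by M\"uhlherr and Tits \cite{MT},
Leeb and Ramos-Cuevas \cite{LRC}, and Ramos-Cuevas \cite{RC}.
The convex sets which occur in Geometric Invariant Theory are usually not subcomplexes,
and their centres were found by Kempf \cite{kempf} and Rousseau \cite{rousseau}.
Bate, Martin and R\"ohrle \cite{BMR} extended Kempf's method, and characterized the existence of a $G$-centre
for a polyhedral convex set of finite type in terms of quasi-states.
Balser and Lytchak proved the conjecture for subsets of dimension at most two, and for subsets of
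circumradius at most $\pi/2$ \cite{BL05}. They also showed that convex subsets of buildings
have a very special local geometry \cite{BL06}.
One might therefore hope for a proof in all ranks which exploits this geometry by metric means.

Our purpose is to find out how much of the special geometry is left when the rank is large.
For cube complexes the answer is that none of it is.
Our principal result, Theorem \ref{thm:main}, embeds an arbitrary finite CAT(0) cube complex or orthant space
in a building of $\SL_n$ with distortion arbitrarily close to $1$, in such a way that the failure of the
embedding to be affine is absorbed by an explicit convex function.
This last property lets us pass from approximate statements to exact ones.
We deduce that every finite CAT(0) cube complex is a limit of genuinely convex subsets of Bruhat--Tits buildings
(Theorem \ref{thm:cubelimit}). Likewise, every closed convex subset of an all-right flag complex which lies in an
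open ball of radius $\pi/2$ is a limit of genuinely convex subsets of spherical buildings (Theorem \ref{thm:sphlimit}).

For the Centre Conjecture the consequences are negative.
The alternating group $\Alt_5$ stabilizes contractible polyhedra in the spherical buildings of $\SL_n$ which are
as nearly convex as we please, and which stay at distance almost $\pi/2$ from all of its fixed points
(Theorem \ref{thm:unstable}). In an ultralimit of these buildings the conjecture, as formulated below, is false.
So it has no proof which tolerates a small error in the convexity hypothesis, uniformly in the rank.
We stress that this falls short of deciding the conjecture itself;
Remarks \ref{rems:limits} say precisely what is missing.

The method is as follows. We write down an irreducible family of maps from the complex to the building,
each isometric on cells. For any one pair of points, some member of the family lands in a single apartment and
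nearly preserves the distance between them; here we use convex duality and the Central Limit Theorem.
By semicontinuity, a generic member does at least as well for all pairs at once.
Two ingredients have antecedents elsewhere.
Our distance formula is a dual form of the description of geodesics by
Owen and Provan \cite{OP} and by Ardila, Owen and Sullivant \cite{AOS}, and the vectors in it form an
orthonormal representation of a graph in the sense of Lov\'asz \cite{lovasz}.
Tensor factors are shared among generators in much the same way in work on graph products
by Ciobanu, Holt and Rees \cite{CHR} and by Charlesworth and Collins \cite{CC}.
Among related results, Hirai \cite{hirai} showed that the Owen--Provan formula extends to the complexes of modular
semilattices, and Bensaid and Nguyen \cite{BN} constructed bi-Lipschitz embeddings of products of trees in Euclidean
buildings of the same rank.

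Section \ref{sec:prelims} recalls the buildings and complexes we need.
Theorem \ref{thm:main} is proved in Section \ref{sec:generic}.
We apply it to convex subsets in Section \ref{sec:convex} and to the Centre Conjecture in Section \ref{sec:tcc}.
Section \ref{sec:extra} treats symmetric spaces and the other classical groups.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}
Throughout, $F$ is a field, complete with respect to a valuation $\val\colon F^*\to\ZZ$ which is either trivial
or surjective. Its valuation ring is $\OO$ and its residue field is $k$.
In the first case $F=\OO=k$ is an arbitrary field; in the second we fix a uniformizer $\varpi$.

We refer to \cite{BH} for CAT($\kappa$) spaces. Geodesics have constant speed.
In a CAT(0) space the metric is jointly convex, the distance to a closed convex set is a convex function,
and if $q$ is the midpoint of $[x,y]$, then for every $p$ we have
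\begin{equation}
\label{eqn:CN}
d(p,q)^2\le \tfrac12 d(p,x)^2+\tfrac12 d(p,y)^2-\tfrac14 d(x,y)^2 .
\end{equation}
In a CAT(0) cone we write $|x|$ for the distance from $x$ to the vertex, and we give the unit sphere the angular metric.
For $|p|=1$ we put
\begin{equation}
\label{eqn:busemann}
\langle p,x\rangle:=|x|\cos\angle(p,x)=\lim_{R\to\infty}\bigl(R-d(Rp,x)\bigr).
\end{equation}
The second expression shows that this is a concave function of $x$.

\subsection{Euclidean buildings and spherical buildings}
\label{sub:buildings}
Let $\Omega$ be a set with $n$ elements and let $E=F^\Omega$, with standard basis $(e_\omega)$.
For $g\in\GL(E)$ and $a\in\RR^\Omega$, let $[g,a]$ denote the additive norm
$$
\sum_\omega z_\omega\, ge_\omega\longmapsto\min_\omega\,(\val z_\omega+a_\omega)
$$
on $E$. The norms $[g,a]$ with $\sum a_\omega=\val\det g$ form the building $\BB_n(F)$ of $\SL_n(F)$;
see \cite{parreau}, \cite{cornut}.
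Any two points can be written as $[g,a]$ and $[g,b]$ with the same $g$, and their distance is then $\|a-b\|$.
We allow $\|\ \|$ to be any fixed positive multiple of the standard Euclidean norm.
The space $\BB_n(F)$ is complete and CAT(0).

If the valuation is non-trivial, then $\BB_n(F)$ is the Bruhat--Tits building.
If it is trivial, then norms are real filtrations and $\BB_n(k)$ is the \emph{vector building} $V_n(k)$
of \cite{rousseau}, \cite{BMR}.
This is a cone with vertex $[1,0]$, and its unit sphere is the \emph{spherical building} $\Delta_n(k)$ of $\SL_n(k)$.

The following rules are immediate from the definition.
\begin{itemize}
\item[(N1)] If $h$ is a permutation matrix, then $[h,a]=[1,h\cdot a]$.
\item[(N2)] If $b\in\ZZ^\Omega$ and the valuation is non-trivial, then $[g\diag(\varpi^{-b_\omega}),a]=[g,a+b]$.
\item[(N3)] If $h\in\GL_n(\OO)$ stabilizes the span of each level set of $a$, then $[gh,a]=[g,a]$.
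\end{itemize}
Distances can be read off from minors. Write $[1,a]=[g',a']$ and $[g,b]=[g',b']$, and let
$d_1\ge\dots\ge d_n$ be the entries of $b'-a'$. Then
\begin{equation}
\label{eqn:minors}
d_1+\dots+d_j=\max_{|I|=|J|=j}\Bigl(\,\sum_{\omega\in J}b_\omega-\sum_{\omega\in I}a_\omega-\val\det g_{IJ}\Bigr).
\end{equation}
Indeed, both sides compute the maximum of the difference of the two induced norms on $\bigwedge^jE$.

We use two ways of passing to a larger building.
First, let $F'/F$ be a finite unramified extension; for the trivial valuation this means a finite extension.
Lifting a basis of the residue field of $F'$ over $k$, we may regard a norm on $F'^{\,n}$ as a norm on $F^{n[F':F]}$,
with each entry of $a$ repeated $[F':F]$ times.
Second, the direct sum of $r$ norms on $F^n$ is a norm on $F^{rn}$.
For suitable scalings, these operations give isometric embeddings $\BB_n(F')\to\BB_{n[F':F]}(F)$ and
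$\BB_n(F)^r\to\BB_{rn}(F)$ which take apartments into apartments. Here the squared distance on $\BB_n(F)^r$ is the
average of the squared distances in the factors.

\subsection{Cube complexes and orthant spaces}
\label{sub:cubes}
We treat two kinds of CAT(0) space together.
Each is a union of faces, called \emph{cells}, of a product $\prod_{u\in U}I_u$ of intervals, with the induced
length metric. Here $U$ is a finite set. We put $N=|U|$ and write $o$ for the origin.

Let $K$ be a finite flag complex with vertex set $U$. Its \emph{orthant space} $O(K)$ is the set of
$x\in[0,\infty)^U$ whose support is empty or a simplex of $K$. It is a CAT(0) cone, by Gromov's link condition.
Its unit sphere $|K|$ is the realization of $K$ with the all-right metric, truncated at $\pi$.
We say that two vertices \emph{cross} if they span an edge.

Now let $Y$ be a finite CAT(0) cube complex with a base vertex $o$, and let $U$ be its set of hyperplanes.
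Then $Y$ is the subset of $[0,1]^U$ defined by one condition for each pair $u,w$ of hyperplanes which do not cross:
namely ``$x_u=1$ or $x_w=0$'' if $u$ separates $w$ from $o$, and ``$x_u=0$ or $x_w=0$'' if neither separates
the other from $o$. See \cite{AOS}.

From now on $Y$ denotes a space of either kind. In both cases the following hold.
\begin{itemize}
\item[(Y1)] Each coordinate varies on some cell. Distinct $u,w$ cross if and only if $x_u$ and $x_w$ both vary on some cell.
\item[(Y2)] For each pair $u\ne w$ which do not cross there are endpoints $e_{uw}$ of $I_u$ and $e_{wu}$ of $I_w$,
such that $Y$ is defined by the conditions ``$x_u=e_{uw}$ or $x_w=e_{wu}$''.
\end{itemize}

\begin{defn}
Let $x,y\in Y$ and put $U(x,y)=\{u\in U\mid x_u\ne y_u\}$. For $u,w\in U(x,y)$ we write $u\prec w$ if
every $z\in Y$ satisfies $z_u=y_u$ or $z_w=x_w$.
\end{defn}

Thus $u\prec w$ means that, on the way from $x$ to $y$, the coordinate $u$ has to arrive before $w$ can leave.

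\begin{lem}
\label{lem:order}
The relation $\prec$ is a strict partial order. Two distinct elements of $U(x,y)$ are comparable if and only if they do not cross.
If $u\prec w$, then $y_u=e_{uw}$ and $x_w=e_{wu}$.
\end{lem}

\begin{proof}
The relation is irreflexive because $z_u$ takes more than two values. It is transitive because $x_w\ne y_w$ for $w\in U(x,y)$.
Comparable elements do not cross, by (Y1).
Suppose that $u,w\in U(x,y)$ do not cross. Each of $x,y$ satisfies one of the two equations in (Y2), and they cannot satisfy the same one.
So either $y_u=e_{uw}$ and $x_w=e_{wu}$, in which case $u\prec w$, or the same holds with $u$ and $w$ interchanged.
\end{proof}

\subsection{Tits' Centre Conjecture}
A subset of a CAT(1) space is \emph{convex} if it contains every geodesic of length less than $\pi$ between two of its points.
We state the strong Centre Conjecture as follows; cf.\ \cite[\S 2.4]{serre}, \cite[Conj.\ 2.10]{BMR}.

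\begin{conj}
\label{conj:tcc}
Let $\Sigma$ be a closed convex contractible subset of a spherical building.
Then some point of $\Sigma$ is fixed by every automorphism of the building which stabilizes $\Sigma$.
\end{conj}

For a closed convex subset of a spherical building, being contractible is equivalent to containing a point with
no opposite in the subset \cite[Thm.\ 1.1]{BL06}. The latter condition is the one used in \cite{BMR}.

\section{Generic position and embeddings}
\label{sec:generic}

We begin with a formula for the metric of $Y$.
Call a non-empty subset $s$ of $U$ a \emph{slot} if no two of its elements cross, and let $S$ be the set of slots.
Every singleton is a slot, and no slot contains two elements which cross.
Let $(\epsilon_s)$ be the standard orthonormal basis of $\RR^S$.

\begin{prop}
\label{prop:dual}
Let $x,y\in Y$ and put $c=y-x\in\RR^U$. There are unit vectors $a_u\in\RR^S$ for $u\in U$, with $a_u$ supported on the
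slots containing $u$, such that
$$
d(x,y)=\Bigl|\sum_{u\in U}c_ua_u\Bigr|.
$$
Moreover, the geodesic from $x$ to $y$ is piecewise linear, and each coordinate is monotone along it.
\end{prop}

\begin{proof}
We may assume $x\neq y$. Minimize $\sum_{u\in U(x,y)}c_u^2/\ell_u$ over positive numbers $\ell_u$, subject to
$\sum_{u\in s}\ell_u\le1$ for every chain $s$ of $(U(x,y),\prec)$.
The minimum $M$ is attained, since the function tends to infinity when some $\ell_u$ tends to $0$.
The constraints are linear, so at a minimum there are Lagrange multipliers $\phi_s\ge0$ with
$$
c_u^2/\ell_u^2=\sum_{s\ni u}\phi_s,\qquad\text{and}\qquad \sum_{u\in s}\ell_u=1\ \text{ whenever }\phi_s>0 .
$$
Chains are slots, by Lemma \ref{lem:order}. Put
$$
a_u=\frac{\ell_u}{c_u}\sum_{s\ni u}\sqrt{\phi_s}\,\epsilon_s\quad\text{for }u\in U(x,y),
$$
and $a_u=\epsilon_{\{u\}}$ for the other $u$. These are unit vectors, and
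$\sum_uc_ua_u=\sum_s\sqrt{\phi_s}\,\epsilon_s$. Hence
$$
\Bigl|\sum_uc_ua_u\Bigr|^2=\sum_s\phi_s=\sum_s\phi_s\sum_{u\in s}\ell_u=\sum_uc_u^2/\ell_u=M .
$$
If $u$ and $w$ cross, then $a_u\perp a_w$. So the map $z\mapsto\sum z_ua_u$ is isometric on each cell,
and therefore $d(x,y)\ge\sqrt M$.

For $u\in U(x,y)$, let $\alpha_u$ be the largest value of $\sum_{w\in s}\ell_w$ for a possibly empty chain $s$ lying strictly
below $u$. Put $\beta_u=\alpha_u+\ell_u$. Then $\beta_u\le1$, and $u\prec w$ implies $\beta_u\le\alpha_w$.
Define a path $z\colon[0,1]\to\prod I_u$ by letting $z_u$ move linearly from $x_u$ to $y_u$ during $[\alpha_u,\beta_u]$ and
keeping it constant otherwise; the remaining coordinates are constant throughout.

We check that this path satisfies the condition in (Y2) for each non-crossing pair $u,w$.
If both belong to $U(x,y)$, say $u\prec w$, then at each time $z_u=y_u=e_{uw}$ or $z_w=x_w=e_{wu}$.
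If $x_u=y_u$, then either this value is $e_{uw}$, or else $x_w=y_w=e_{wu}$.
So the path lies in $Y$. Its energy $\int_0^1|z'|^2$ is $M$, whence $d(x,y)\le\sqrt M$.
Thus equality holds and $z$ is the geodesic.
\end{proof}

In particular, for each endpoint $e$ of $I_u$ the set $Y_{u,e}=\{x\in Y\mid x_u=e\}$ is closed and convex.

\begin{defn}
\label{def:psi}
Let $\psi\colon Y\to\RR$ be the convex function
$$
\psi(x)=\sum_{u\in U}\ \sum_{e\in\partial I_u}d(x,Y_{u,e}).
$$
\end{defn}

If $Y=O(K)$, then $\psi(x)=\sum_ux_u\le\sqrt N\,|x|$.

The next lemma says that generic norms are as far apart as possible.

\begin{lem}
\label{lem:generic}
Let $H$ be a product of general linear groups. Let $\mathcal G$ be a finite set of morphisms of $F$-varieties
$g\colon H\to\GL_n$, each of which takes integral points to matrices whose determinant is a unit.
Then there are a finite unramified extension $F'/F$, with valuation ring $\OO'$, and $h^*\in H(\OO')$ such that
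$$
d\bigl([1,a],[g(h^*),b]\bigr)\ \ge\ d\bigl([1,a],[g(h),b]\bigr)
$$
for all $g\in\mathcal G$, all $h\in H(\OO')$, and all $a,b\in\RR^n$ with sum zero.
If $k$ is infinite, then we may take $F'=F$, and $h^*$ may be any lift of a point in a certain
dense open subset of $H(k)$.
\end{lem}

\begin{proof}
Consider the finitely many minors of the matrices $g(h)$ which are not identically zero as functions of $h$.
Multiply each by a power of the determinants of the factors of $H$, which are units at integral points,
and by a constant. We obtain polynomials with coefficients in $\OO$ and non-zero reduction.
Choose a point of $H$, over $k$ if $k$ is infinite and over a finite extension of $k$ otherwise, at which none of these
reductions vanishes. Let $h^*$ be a lift of it.
Then the valuation of each minor attains its minimum over $H(\OO')$ at $h^*$.

By \eqref{eqn:minors}, each partial sum $d_1+\dots+d_j$ for $h^*$ is at least the corresponding sum for $h$.
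The full sums are both zero. So the first sequence majorizes the second, and its sum of squares is at least as large.
\end{proof}

We can now state the central result of the paper.

\begin{thm}
\label{thm:main}
Let $Y$ be an orthant space $O(K)$ or a finite CAT(0) cube complex. In the second case, assume that the valuation of $F$ is non-trivial.
Let $\Gamma$ be a finite group acting on $Y$ by cellular isometries which fix $o$, and let $\eps>0$.
Then there are an integer $n$, a scaling of the metric of $\BB_n(F)$, an embedding $\Gamma\to\SL_n(F)$, and a $\Gamma$-equivariant map
$f\colon Y\to\BB_n(F)$ with the following properties:
\begin{itemize}
\item[(i)] $f(o)=[1,0]$, and $f$ maps each cell isometrically into an apartment;
\item[(ii)] $(1-\eps)\,d(x,y)\le d(f(x),f(y))\le d(x,y)$ for all $x,y\in Y$;
\item[(iii)] the function $(z,x)\mapsto d(z,f(x))+\eps\psi(x)$ is convex on $\BB_n(F)\times Y$.
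\end{itemize}
\end{thm}

\begin{proof}
We may assume that $N\ge1$ and $\eps<1$.
For $m\ge1$, let $\delta_m$ be the $L^2$-Wasserstein distance between the standard normal law and the law of
$m^{-1/2}$ times a sum of $m$ independent random signs.
These laws all have variance $1$, so the Central Limit Theorem gives $\delta_m\to0$ \cite[Thm.\ 6.9]{villani}.
Fix $m$ such that $\delta=\delta_m$ satisfies
$$
4N\delta\le\eps\qquad\text{and}\qquad 2\sqrt\delta\le\eps .
$$
We shall construct an equivariant map satisfying (i) and the inequality
\begin{equation}
\label{eqn:key}
d(f(x),f(y))^2\ \ge\ d(x,y)^2-8\delta\sum_{u\prec w}|c_uc_w|,\qquad\text{where }c=y-x,
\end{equation}
for all $x,y\in Y$. We then deduce (ii) and (iii).

\smallskip
\emph{Step 1: a family of maps.}
Let $\Omega=(\{\pm1\}^m)^S$, with the uniform probability measure, and let $E=F^\Omega$.
We scale the norm on $\RR^\Omega$ so that $\|a\|^2$ is the mean of $a^2/m$.
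For $s\in S$, let $\xi_s\colon\Omega\to\ZZ$ be the sum of the $m$ signs in the slot $s$.
The functions $\xi_s$ are independent and orthonormal, with mean zero. We abbreviate $\xi_{\{u\}}$ to $\xi_u$.

The space $E$ is a tensor product of spaces of dimension $2^m$, one for each slot.
Let $E_u$ be the tensor product of the factors whose slots contain $u$. Its standard basis is indexed by
$\Omega_u=\prod_{s\ni u}\{\pm1\}^m$. We regard $\GL(E_u)$ as a subgroup of $\GL(E)$.
If $u$ and $w$ cross, then they share no slot, so $\GL(E_u)$ and $\GL(E_w)$ commute.
Put $H=\prod_u\GL(E_u)$, and let $h=(h_u)\in H(\OO)$.

Suppose that $Y$ is a cube complex. Put $\tau_u=\diag(\varpi^{-\xi_u(\omega)})\in\GL(E_u)$; this has determinant $1$.
For a vertex $p$ of $Y$, define
$$
\rho_h(p)=\prod_{u\in U(o,p)}h_u\tau_uh_u^{-1},
$$
with the factors written from left to right in an order extending $\prec$.
Incomparable elements cross, so the choice of this order does not matter.
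If a vertex $p'$ is obtained from $p$ by changing the coordinate $w$ from $0$ to $1$, then $w$ is maximal in $U(o,p')$, and so
\begin{equation}
\label{eqn:rho}
\rho_h(p')=\rho_h(p)\,h_w\tau_wh_w^{-1}.
\end{equation}
If $Y$ is an orthant space, then its only vertex is $o$, and we put $\rho_h(o)=1$.

Let $Q$ be a cell. Let $\sigma$ be the set of coordinates which vary on $Q$, and let $p$ be the vertex of $Q$ at which they all vanish.
The elements of $\sigma$ cross pairwise. Define
$$
g_Q(h)=\rho_h(p)\prod_{u\in\sigma}h_u,\qquad
f_h(x)=\Bigl[\,g_Q(h),\ \sum_{u\in\sigma}x_u\xi_u\Bigr]\quad\text{for }x\in Q .
$$
These definitions are compatible with passage to faces. To see this, let $w\in\sigma$, and put
$a=\sum_{u\in\sigma\setminus\{w\}}x_u\xi_u$ and $h'=\prod_{u\in\sigma\setminus\{w\}}h_u$.
The function $a$ does not involve any slot containing $w$, so (N3) applies to $h_w$ and $a$.
On the face $x_w=0$ we get $[\rho_h(p)h'h_w,a]=[\rho_h(p)h',a]$.
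On the face $x_w=1$ of a cube, (N2), \eqref{eqn:rho} and (N3) give
$$
[\rho_h(p)h'h_w,\,a+\xi_w]=[\rho_h(p)h'h_w\tau_w,\,a]=[\rho_h(p')h'h_w,\,a]=[\rho_h(p')h',\,a].
$$
Hence $f_h$ is a well-defined map from $Y$ to $\BB_{|\Omega|}(F)$. It satisfies (i), since the $\xi_u$ are orthonormal.

\smallskip
\emph{Step 2: a good member of the family for a given pair.}
Suppose that each $h_u$ is the matrix of a permutation of $\Omega_u$, and put $\theta_u=h_u\cdot\xi_u$.
By (N1) and (N2), the image of $f_h$ lies in the standard apartment, and
$$
f_h(z)=\Bigl[\,1,\ \sum_{u\in U}z_u\theta_u\Bigr]\qquad\text{for all }z\in Y .
$$

Fix $x,y\in Y$, and let $c$ and the $a_u$ be as in Proposition \ref{prop:dual}.
Put $\hat a_u=\sum_sa_u(s)\,\xi_s$. This is a function on $\Omega_u$, and the $\hat a_u$ have the same inner products as the $a_u$.
Couple each $\xi_s/\sqrt m$ optimally with a standard normal variable $G_s$, independently for different $s$.
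The differences $\xi_s/\sqrt m-G_s$ are independent with mean zero, and $\sum_sa_u(s)G_s$ is standard normal.
So the law of $\hat a_u/\sqrt m$ is within Wasserstein distance $\delta$ of the standard normal law, and hence within $2\delta$
of the law of $\xi_u/\sqrt m$.
For two real functions on the finite set $\Omega_u$, an optimal coupling is obtained by matching their values in increasing order.
We can therefore choose the permutation $h_u$ so that
$$
\|\theta_u-\hat a_u\|\le2\delta .
$$

All the $\theta_u$ and $\hat a_u$ have norm $1$ and mean zero. If $u$ and $w$ cross, then $\theta_u$ and $\theta_w$ are independent,
so they are orthogonal; the same holds for $\hat a_u$ and $\hat a_w$.
If $u$ and $w$ do not cross, then the inner product of $\theta_u$ and $\theta_w$ differs from that of $\hat a_u$ and $\hat a_w$ by at most $4\delta$.
By Lemma \ref{lem:order} and Proposition \ref{prop:dual},
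$$
d(f_h(x),f_h(y))^2=\Bigl\|\sum_uc_u\theta_u\Bigr\|^2\ge d(x,y)^2-8\delta\sum_{u\prec w}|c_uc_w| .
$$

\smallskip
\emph{Step 3: a member which is good for all pairs.}
Apply Lemma \ref{lem:generic} to the morphisms $h\mapsto g_Q(h)^{-1}g_{Q'}(h)$, where $Q$ and $Q'$ run over the finitely many cells of $Y$.
We obtain $h^*\in H(\OO')$, and Step 1 over $F'$ defines a map $f_{h^*}$.
We have $d(f_{h^*}(x),f_{h^*}(y))\ge d(f_h(x),f_h(y))$ for all $x,y\in Y$ and all $h\in H(\OO)$.
By Step 2, $f_{h^*}$ satisfies \eqref{eqn:key} for every pair $x,y$.

Restricting scalars from $F'$ to $F$, we get a map $f_0\colon Y\to\BB_{n_0}(F)$ satisfying (i) and \eqref{eqn:key}, with $n_0$ even.
Now put $n=n_0|\Gamma|$ and
$$
f(x)=\bigoplus_{\gamma\in\Gamma}f_0(\gamma^{-1}x).
$$
Let $\Gamma$ act on $F^n$ by permuting the summands regularly; it acts with determinant $1$, as $n_0$ is even. Then $f$ is equivariant.
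Since $\Gamma$ fixes $o$, it acts on $Y$ by permuting coordinates, and the right-hand side of \eqref{eqn:key} is $\Gamma$-invariant.
Hence $f$ satisfies (i) and \eqref{eqn:key}.

\smallskip
\emph{Step 4: proof of (ii).}
The upper bound follows from (i). The inclusion of $Y$ in $\RR^U$ does not increase distances, so
$\sum_{u\prec w}|c_uc_w|\le\frac N2\sum_uc_u^2\le\frac N2\,d(x,y)^2$.
Thus \eqref{eqn:key} gives $d(f(x),f(y))^2\ge(1-\eps)\,d(x,y)^2$.

\smallskip
\emph{Step 5: proof of (iii).}
Let $x,y\in Y$ have midpoint $p$, and suppose that the geodesics $[x,p]$ and $[p,y]$ are linear segments.
Let $q$ be the midpoint of $f(x)$ and $f(y)$. We claim that
\begin{equation}
\label{eqn:defect}
d(f(p),q)\le\eps\bigl(\tfrac12\psi(x)+\tfrac12\psi(y)-\psi(p)\bigr).
\end{equation}
Let $R$ be the set of elements of $U(x,y)$ which are comparable with some other element.
Each of the two segments lies in a cell, so $f(p)$ is at distance $\frac12d(x,y)$ from both $f(x)$ and $f(y)$.
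By \eqref{eqn:CN} and \eqref{eqn:key},
$$
d(f(p),q)^2\le2\delta\sum_{u\prec w}|c_uc_w|\le\delta\Bigl(\sum_{u\in R}|c_u|\Bigr)^2 .
$$

Suppose $u\prec w$. For $z\in[x,p]$ near $x$ we have $z_u\ne y_u$, and therefore $z_w=x_w$.
By linearity, $p_w=x_w$. In the same way $p_u=y_u$.
By Lemma \ref{lem:order}, $y_u$ and $x_w$ are endpoints of $I_u$ and $I_w$.
The summand $d(\,\cdot\,,Y_{u,y_u})$ of $\psi$ vanishes at $p$ and $y$, and is at least $|c_u|$ at $x$.
The summand $d(\,\cdot\,,Y_{w,x_w})$ vanishes at $x$ and $p$, and is at least $|c_w|$ at $y$.
All summands of $\psi$ are convex, so
$$
\psi(x)+\psi(y)-2\psi(p)\ge\sum_{u\in R}|c_u| .
$$
Since $2\sqrt\delta\le\eps$, this proves \eqref{eqn:defect}.

Finally, let $z(t)$ and $x(t)$ be geodesics in $\BB_n(F)$ and $Y$, and put
$$
\chi(t)=d\bigl(z(t),f(x(t))\bigr)+\eps\psi(x(t)).
$$
Fix an interior parameter $t$. By Proposition \ref{prop:dual}, for all small $s>0$ the inequality \eqref{eqn:defect} applies to
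$x(t-s)$, $x(t+s)$ and their midpoint $x(t)$. If $q$ is the midpoint of $f(x(t-s))$ and $f(x(t+s))$, then
$$
d(z(t),q)\le\tfrac12d\bigl(z(t-s),f(x(t-s))\bigr)+\tfrac12d\bigl(z(t+s),f(x(t+s))\bigr),
$$
by convexity of the metric. Adding the two inequalities gives $\chi(t)\le\frac12\chi(t-s)+\frac12\chi(t+s)$.
A continuous function with this local property at every $t$ is convex.
\end{proof}

\begin{rem}
The permutations in Step 2 depend on the pair $x,y$, and the maps they define collapse most of $Y$.
They are useful only because they belong to the same irreducible family.
A deformation cannot spoil the upper bound in (ii), which is built into the family, and a generic deformation can only improve the lower bound.
\end{rem}

\section{Convex subsets of buildings}
\label{sec:convex}

The image of $f$ is in general not convex. Part (iii) of Theorem \ref{thm:main} allows us to repair this whenever a
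suitable concave function is available.

\begin{lem}
\label{lem:thicken}
Let $f$ be as in Theorem \ref{thm:main}, let $Y'$ be a convex subset of $Y$, and let $r\colon Y'\to\RR$ be concave. Then
$$
C(r):=\{z\in\BB_n(F)\mid d(z,f(x))+\eps\psi(x)\le r(x)\text{ for some }x\in Y'\}
$$
is convex.
\end{lem}

\begin{proof}
It is the projection to $\BB_n(F)$ of a sublevel set of a convex function on $\BB_n(F)\times Y'$.
\end{proof}

\begin{thm}
\label{thm:cubelimit}
Let $F$ be a non-archimedean local field and let $Y$ be a finite CAT(0) cube complex.
Then $Y$ is the Gromov--Hausdorff limit of a sequence of compact convex subsets of rescaled Bruhat--Tits buildings $\BB_n(F)$.
\end{thm}

\begin{proof}
Let $M$ be the maximum of $\psi$ on $Y$. Given $\eps>0$, choose $f$ by Theorem \ref{thm:main}, and apply Lemma \ref{lem:thicken} with
$Y'=Y$ and the constant function $r=\eps M$.
The convex set $C(r)$ contains $f(Y)$ and lies within distance $\eps M$ of it.
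It is closed and bounded because $Y$ is compact, so it is compact because $\BB_n(F)$ is proper.
Now use Theorem \ref{thm:main}(ii) and let $\eps\to0$.
\end{proof}

We turn to spherical buildings. Take $Y=O(K)$ and give $F=k$ the trivial valuation.
By Theorem \ref{thm:main}(i), the map $f\colon O(K)\to V_n(k)$ commutes with multiplication by positive scalars and preserves $|\ |$.
So it restricts to a map $|K|\to\Delta_n(k)$. Unit vectors at angle $\alpha$ are at distance $2\sin(\alpha/2)$, and so
Theorem \ref{thm:main}(ii) yields the following.

\begin{cor}
\label{cor:flag}
Let $k$ be a field, let $K$ be a finite flag complex, let $\Gamma$ be a finite group acting simplicially on $K$, and let $\eps>0$.
For some $n$ there are an embedding $\Gamma\to\SL_n(k)$ and an equivariant injective map $f\colon|K|\to\Delta_n(k)$ which is isometric
on each simplex and satisfies
$$
\angle(x,y)-\eps\le\angle(f(x),f(y))\le\angle(x,y)\qquad\text{for all }x,y\in|K| .
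$$
\end{cor}

\begin{thm}
\label{thm:sphlimit}
Let $k$ be a field and let $K$ be a finite flag complex. Let $Z$ be a non-empty closed convex subset of $|K|$ which lies in the open ball of
radius $\pi/2$ about some $p\in|K|$.
Then $Z$ is the Gromov--Hausdorff limit of a sequence of closed convex subsets of the spherical buildings $\Delta_n(k)$,
none of which contains a pair of opposite points.
\end{thm}

\begin{proof}
By compactness, $Z$ lies in the closed ball of some radius $\rho<\pi/2$ about $p$. The cone $Y'$ over $Z$ is a closed convex subset of $O(K)$.
Let $0<\lambda<\cos\rho$, and choose $f$ by Theorem \ref{thm:main} with $\eps=\lambda\cos\rho/\sqrt N$.
The function $r(x)=\lambda\langle p,x\rangle$ is concave, and on $Y'$ we have
$$
\eps\psi(x)\le\lambda\cos\rho\,|x|\le r(x)\le\lambda|x| .
$$
By Lemma \ref{lem:thicken}, $C(r)$ is a convex cone containing $f(Y')$.
If $x\in Y'$ witnesses that $z\in C(r)$, then $d(z,f(x))\le\lambda|x|$, so $|x|\le|z|/(1-\lambda)$.
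As bounded closed subsets of $Y'$ are compact, $C(r)$ is closed.

Hence $\Sigma=C(r)\cap\Delta_n(k)$ is closed and convex, contains $f(Z)$, and lies within angle $\arcsin\lambda$ of $f(Z)$.
It lies within angle $\rho+\arcsin\lambda<\pi/2$ of $f(p)$, so it contains no opposite points. Now let $\lambda\to0$.
\end{proof}

The following well-known observation shows that the limits in these theorems can be quite unlike the sets which approximate them.

\begin{lem}
\label{lem:geodesic}
Any two points of a connected convex subset $\Sigma$ of a spherical building are joined by a path in $\Sigma$ of length at most $\pi$.
\end{lem}

\begin{proof}
We need only consider opposite points $x,y\in\Sigma$. Since $\Sigma$ is connected and convex, it contains a point $z\ne y$ such that $y$ and $z$ lie in a common chamber
and are not opposite. An apartment containing this chamber and $x$ shows that $\angle(x,z)+\angle(z,y)=\pi$.
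\end{proof}

\begin{exmp}
Let $Y$ consist of five unit squares arranged cyclically around a common vertex.
The link of that vertex is a circle of length $5\pi/2$, so by Lemma \ref{lem:geodesic} the space $Y$ is not isometric to a convex subset of any Euclidean building.
Nevertheless it is a limit of such subsets.
Similarly, for any finite flag complex $L$ and any $\rho<\pi/2$, Theorem \ref{thm:sphlimit} applies to the closed ball of radius $\rho$ about the apex of the simplicial cone over $L$.
Thus every $|L|$ occurs as a space of directions in a limit of convex subsets of spherical buildings.
\end{exmp}

\section{The Centre Conjecture in large rank}
\label{sec:tcc}

Floyd and Richardson \cite{FR} constructed a finite contractible simplicial complex on which $\Alt_5$ acts simplicially with no fixed point.
The finite groups admitting such an action were determined by Oliver \cite{oliver}.
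After barycentric subdivision we may assume that the complex is flag.

\begin{thm}
\label{thm:unstable}
Let $\Gamma$ be a finite group which acts simplicially on a finite contractible flag complex $K$ with no fixed point in $|K|$;
for instance, $\Gamma=\Alt_5$. Let $k$ be a field and let $\eps>0$.
Then there are an embedding $\Gamma\to\SL_n(k)$ and a $\Gamma$-stable subset $\Sigma$ of $\Delta_n(k)$, with cone $C\subseteq V_n(k)$, such that the following hold:
\begin{itemize}
\item[(i)] $\Sigma$ is a contractible finite union of spherical simplices, and there is an equivariant homeomorphism $|K|\to\Sigma$ which changes distances by at most $\eps$;
\item[(ii)] there is a $\Gamma$-invariant, positively homogeneous, convex function $\Phi$ on $V_n(k)$ such that
$$
d(z,C)\le\Phi(z)\le d(z,C)+\eps|z|\qquad\text{for all }z\in V_n(k);
$$
in particular, the closed convex hull of $\Sigma$ in $V_n(k)$ lies within distance $\eps$ of $C$;
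\item[(iii)] every point of $\Delta_n(k)$ fixed by $\Gamma$ is at distance at least $\pi/2-\eps$ from $\Sigma$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $\eps<1$. Apply Theorem \ref{thm:main} to $O(K)$, with a parameter $\eta$ in place of $\eps$.
Take $\eta$ so small that $\eta\sqrt N\le\sin\eps$ and $f$ changes angles by at most $\eps$, as in Corollary \ref{cor:flag}.
Put $\Sigma=f(|K|)$, so that $C=f(O(K))$. Then (i) holds.

Define
$$
\Phi(z)=\min_{x\in O(K)}\bigl(d(z,f(x))+\eta\psi(x)\bigr).
$$
The minimum is attained, since $O(K)$ is proper and $|f(x)|=|x|$.
The function $\Phi$ is invariant and positively homogeneous, and it is convex by Theorem \ref{thm:main}(iii). Clearly $\Phi(z)\ge d(z,C)$.
If $f(x)$ is a point of the cone $C$ nearest to $z$, then $|x|=|f(x)|\le|z|$, so $\Phi(z)\le d(z,C)+\eta\sqrt N|z|$.
The closed convex set $\{\Phi\le\eps\}$ contains $\Sigma$ and lies within distance $\eps$ of $C$. This proves (ii).

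For (iii), let $z\in\Delta_n(k)$ be fixed by $\Gamma$, and put
$$
\mu(x)=\langle z,f(x)\rangle-\eta\psi(x)\qquad\text{for }x\in O(K).
$$
This function is continuous, invariant and positively homogeneous. It is concave, by \eqref{eqn:busemann} and Theorem \ref{thm:main}(iii).
We now use Kempf's argument \cite{kempf}. Suppose that $\mu$ takes a positive value.
Then it has a positive maximum on the unit ball of $O(K)$, which is attained only at points of $|K|$.
If there were two such points, then their midpoint would also attain the maximum, and would have norm less than $1$ by \eqref{eqn:CN}.
So there is just one, and $\Gamma$ fixes it, a contradiction.
Hence $\cos\angle(z,f(x))\le\eta\psi(x)\le\sin\eps$ for all $x\in|K|$.
\end{proof}

\begin{cor}
\label{cor:limit}
For every field $k$, some ultralimit of the spherical buildings $\Delta_n(k)$ contains a compact convex contractible subset which is
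stabilized by a group of isometries isomorphic to $\Alt_5$ and contains no fixed point of this group.
The isometries are induced by elements of the groups $\SL_n(k)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:unstable} with a fixed complex $K$ and $\eps=1/j$ for $j=1,2,\dots$, and pass to the limit along a non-principal ultrafilter.
The ultralimit is CAT(1), and we obtain an equivariant isometric embedding of $|K|$ in it.
The image is convex, since geodesics of length less than $\pi$ exist in $|K|$ and are unique in the ultralimit.
\end{proof}

\begin{rems}
\label{rems:limits}
(i). If Theorem \ref{thm:unstable}(ii) held with $\eps=0$, then $C$ would be convex and $\Sigma$ would contradict Conjecture \ref{conj:tcc}.
As it is, $\{\Phi\le1\}$ is a genuinely convex $\Gamma$-stable subset of $V_n(k)$ which lies within distance $1$ of $C$ and contains every point of $C$
of norm at most $1/\eps$. So there are convex sets which resemble the cone over a counterexample throughout an arbitrarily long range of scales.

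(ii). The error cannot in general be removed by a small change in $\Sigma$.
By Lemma \ref{lem:geodesic}, a compact connected Gromov--Hausdorff limit of convex subsets of spherical buildings is a length space.
This fails for $|K|$ as soon as its diameter before truncation exceeds $\pi$.
The proof of Theorem \ref{thm:sphlimit} is of no help here, since it requires a positive concave function; as the proof of
Theorem \ref{thm:unstable}(iii) shows, an invariant function of this kind already provides a centre.

(iii). The equivalence between being contractible and having a point with no opposite need not survive in the limit.
Corollary \ref{cor:limit} concerns the first condition, and we make no claim about the second.
\end{rems}

\section{Extensions}
\label{sec:extra}

\subsection{Infinite complexes and symmetric spaces}
The embeddings of Section \ref{sec:generic} have an archimedean counterpart.

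\begin{thm}
\label{thm:symm}
Let $X$ be a finite subset of an arbitrary CAT(0) cube complex, and let $\eps>0$.
Then $X$ embeds with bi-Lipschitz distortion at most $1+\eps$ in a rescaling of the symmetric space $\SL_n(\RR)/\SO(n)$, for some $n$.
\end{thm}

\begin{proof}
The set $X$ lies in a finite convex subcomplex $Y$. Carry out the proof of Theorem \ref{thm:main} for $Y$ with $F=\RR((t))$, $\varpi=t$ and $\Gamma=1$.
By Lemma \ref{lem:generic} we may take $h^*\in H(\RR)$. So for each $x\in X$ we have $f(x)=[g_x,a_x]$, where
$g_x\in\GL_n(\RR[t,t^{-1}])$ has constant determinant and $a_x$ has sum zero. For $T>0$, put
$$
G_x(T)=g_x(e^{-T})\diag\bigl(e^{Ta_x(\omega)}\bigr)\in\GL_n(\RR).
$$
Let $x,y\in X$ and $g=g_x^{-1}g_y$. As $T\to\infty$, the $(I,J)$ minor of $G_x(T)^{-1}G_y(T)$ is either identically zero or asymptotic to a non-zero constant times
$$
\exp\Bigl(T\Bigl(\,\sum_{\omega\in J}a_y(\omega)-\sum_{\omega\in I}a_x(\omega)-\val\det g_{IJ}\Bigr)\Bigr).
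$$
The product of the $j$ largest singular values of a matrix is comparable with the largest absolute value of a $j\times j$ minor.
By \eqref{eqn:minors}, the logarithms of the singular values of $G_x(T)^{-1}G_y(T)$, divided by $T$, converge to $d_1,\dots,d_n$.
Thus the distances between the points $G_x(T)\,\mathrm{O}(n)$ of $\GL_n(\RR)/\mathrm{O}(n)$, suitably rescaled, converge to the distances between the points $f(x)$.
The determinants of the $G_x(T)$ do not depend on $T$, so the limit is unchanged if we project to $\SL_n(\RR)/\SO(n)$.
The result now follows from Theorem \ref{thm:main}(ii).
\end{proof}

\subsection{Other classical groups}
The group $\GL_n$ is a Levi subgroup of each of the split groups $\Sp_{2n}$, $\SO_{2n}$ and $\SO_{2n+1}$.
So $\BB_n(F)$ embeds equivariantly as a closed convex subset of the corresponding building, and likewise for $\Delta_n(k)$.
Hence Theorems \ref{thm:cubelimit} and \ref{thm:sphlimit} and Corollary \ref{cor:limit} hold for each of the four classical series.

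\end{document}
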